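\documentclass[10pt,a4paper,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Huge On Linnik's problem below the square-root barrier}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\chapter{Introduction}

\section{Abstract}
The Generalized Riemann Hypothesis places a prime below $q^{2+\varepsilon}$ in every reduced residue class modulo $q$. Estimates for individual character sums stop at the same exponent $2$ for products of three primes, for smooth numbers and for the signs of the M\"obius function. We pass this barrier unconditionally for these three problems, in all reduced classes at once, with an average over only $Q^{\varepsilon}$ consecutive moduli. For almost all $q$ in \emph{every} interval $(Q,Q+Q^{\varepsilon}]$, each reduced class contains a product of three primes below $q^{2-\delta}$. It also contains squarefree $q^{\varepsilon}$-smooth numbers with either value of $\mu$ below this bound.

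\section{Notation}
\begin{itemize}
\item $p$ and $p_i$ are primes. The functions $\varphi$, $\mu$, $\tau$, $\omega$ have their usual meaning, and $c_r(m)$ is the Ramanujan sum.
\item $\chi$ is a Dirichlet character and $\chi_0$ the principal character modulo $q$. We write $\bar b$ for the inverse of $b$ modulo $q$, and $\sum^*$ for a sum over integers coprime to $q$.
\item $e(t)=e^{2\pi it}$, $[t]$ is the integer part, and $\E$ denotes a mean value.
\item An integer is $y$-smooth if it has no prime factor above $y$.
\item Implied constants are absolute unless marked by a subscript. Terms $o(1)$ refer to $Q\to\infty$, with the parameters $\varepsilon$ and $r$ of Theorem \ref{main} fixed.
\end{itemize}

\section{Introduction to the problem}
Linnik \cite{Lin} proved that every reduced class modulo $q$ contains a prime $p\ll q^L$. Heath-Brown \cite{HB92} and Xylouris \cite{X09,X11} lowered $L$ by studying zeros at distance $O(1/\log q)$ from $s=1$. The zero-free half-plane announced in \cite{OAI} removes all such zeros, so that the exponent in a zero-density theorem becomes admissible.

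\begin{center}
\begin{tabular}{|lll|}
\multicolumn{3}{c}{\textbf{Table 1. Recent values of $L$}}\\ \hline
$L$ & Source & Reference\\ \hline
$5.5$ & Heath-Brown & \cite{HB92}\\
$5.2$ & Xylouris & \cite{X09}\\
$5$ & Xylouris & \cite{X11}\\
$7/3+\varepsilon$ & zero-free half-plane and density theorem & \cite{OAI}, \cite{CGL}\\
$2+\varepsilon$ & under the generalized Lindel\"of hypothesis & \cite{Bru}\\ \hline
\end{tabular}
\end{center}

The conjectured value is $L=1+\varepsilon$. But the argument with characters cannot go below $2$, however good our knowledge of the zeros becomes. If each character sum up to $x$ has size $x^{1/2}$, the triangle inequality leaves an error $x^{1/2}$ against a main term of about $x/q$. This is the square-root barrier.

It also governs the relatives of Linnik's problem that are sensitive to the parity of the number of prime factors. For sign changes of multiplicative functions, see Ford and Radziwi{\l}{\l} \cite{FR}, and Matom\"aki and Ter\"av\"ainen \cite{MT26}, who reach $q^{2+\varepsilon}$. For products of three primes, see \cite{MT24}. Smaller exponents are known in problems without a parity condition, such as the least squarefree number \cite{HB82} and the least number with at most two prime factors \cite{Iw}.

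For primes and for general bilinear sums, the barrier has been passed on average over $q$. Bombieri, Friedlander and Iwaniec \cite{BFI} keep the residue fixed. Zhang \cite{Zh} uses smooth moduli and compatible residues. The closest result to ours is that of Maynard \cite{May}, which is uniform in the residue for moduli having a factor of suitable size. These theorems average over moduli spread through a whole dyadic range. They give no information about a prescribed short run of moduli, and so remain far from Linnik's question about a single modulus.

\section{Summary of the results}

\begin{theorem}\label{main}
Let $0<\varepsilon\le\frac12$, let $r\ge3$ be an integer, and put $\delta=10^{-13}\varepsilon$. Let $Q$ be large in terms of $\varepsilon$ and $r$, and let $Q^{\varepsilon}\le J\le Q$. Then, for all but at most $JQ^{-\delta}$ integers $q\in(Q,Q+J]$, every reduced residue class modulo $q$ contains
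\begin{itemize}
\item[(a)] a product of exactly $r$ distinct primes, each less than $q$, which is at most $q^{2-\delta}$;
\item[(b)] $q^{\varepsilon}$-smooth numbers $n_+,n_-\le q^{2-\delta}$ with $\mu(n_+)=1$ and $\mu(n_-)=-1$.
\end{itemize}
\end{theorem}

Nothing is assumed about the factorization of $q$. The theorem comes from the following inequality for arbitrary bounded sequences.

\begin{theorem}\label{transfer}
Let $K,U,H,Q$ be positive integers with
\begin{equation}\label{param}
6\le K\le U\le K^2,\qquad H=K^{100000},\qquad H^{100000}\le Q,
\end{equation}
and put $N=Q/(2U)$. Let $\alpha:\Z\to[-1,1]$ be supported on $[1,KQ]$, and define
\[
A_q(b)=\frac1K\sum_{m\equiv b\ (\mathrm{mod}\ q)}\alpha(m),\qquad
V=\frac1H\sum_{Q<q\le Q+3H}\frac1q\sum_{b\bmod q}A_q(b)^2 .
\]
Then
\[
\frac1H\sum_{q=Q+H+2}^{Q+2H+1}\ \max_{(a,q)=1}\ \frac1N\sideset{}{^*}\sum_{n\le N}A_q(a\bar n)^2
\ \ll\ \Big(\frac UK\Big)^{1/2}\big(V+K^{-1/2}\big)^{1/10}.
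\]
\end{theorem}

Extending the sum over $n$ to all classes bounds the left side by $O(UV)$. Even square-root cancellation gives only $V\approx1/K$, so this bound is useless once $U>K$. That is exactly the range in which the products $mn\le KQN$ fall below $Q^2$. Theorem \ref{transfer} allows $U$ to exceed $K$ by a power of $K$ as soon as $V$ saves \emph{any} power of $K$.

We do not improve Linnik's constant for the primes themselves, and we do not reach individual moduli. Chapter \ref{limits} explains why.

\section{Comments on the paper}

\subsubsection{General remarks}
For $q=Q+j$, the progression $b+kq$ becomes the line $(k,b+kj)$ in a planar grid. Consecutive moduli supply lines of many slopes through each point, and we need the mean of $\alpha$ along a sparse family of these lines.

The main step is a least-squares problem in which each line is weighted by the square of the mean of $\alpha$ on it. Its solution splits $\alpha$, up to small errors, into two parts. The first is negligible on the lines that matter. The second is an average over the slopes, and the set $\{a\bar n\bmod q:n\le N\}$ is equidistributed against such averages. That equidistribution involves one modulus at a time, which is why the residue may depend arbitrarily on $q$.

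Chapter 2 collects the arithmetic input, Chapter 3 proves Theorem \ref{transfer}, and Chapter 4 deduces Theorem \ref{main}.

\subsubsection{On the origin of the methods}
Pseudorandom majorants and dual functions come from Green and Tao \cite{GT}. Gowers \cite{Gow} obtains decompositions of this kind from convexity. Fouvry, Kowalski and Michel \cite{FKM} proved Gowers uniformity for functions such as $e(a\bar b/p)$. The approximant $\Lambda_R$ of Chapter 4 appears in Heath-Brown \cite{HB85}. The new ingredient is Lemma \ref{essential}, whose losses are polynomial in $K$.

\chapter{The results we start from}

\section{Zero-free regions}

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{qrh}
No Dirichlet $L$-function has a zero with $\mathrm{Re}\,s>7/8$.
\end{theorem}

By the explicit formula \cite[Chapter 19]{Dav} and partial summation,
\begin{equation}\label{primesum}
\sum_{y/2<p\le y}\chi(p)\ll y^{7/8}\log^2(qy)\qquad(\chi\ne\chi_0,\ y\ge2).
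\end{equation}
We use this only in Lemma \ref{variance}. Any fixed zero-free half-plane would serve, with a different $\delta$. Theorem \ref{transfer} is independent of it.

\section{Complete exponential sums}
We use Weil's bound in the following form \cite[Theorem 2]{MM}. If a rational function $F$ over $\mathbb F_p$ has at least one and at most $t$ poles, all simple, then the sum of $e(F(b)/p)$ over the non-poles $b$ is $O_t(p^{1/2})$. A weak consequence for all moduli suffices.

\begin{lemma}\label{weil}
Let $(a,q)=1$. Let $v_1,\dots,v_t$ be non-zero integers and $u_1,\dots,u_t$ distinct integers, all of absolute value at most $Y$. Then
\[
\sum_{\substack{b\bmod q\\ (b+u_i,q)=1\ \forall i}}e\Big(\frac aq\sum_{i=1}^tv_i\,\overline{(b+u_i)}\Big)\ll_t Yq^{1-1/(7t)} .
\]
\end{lemma}

\begin{proof}
Put $P(x)=\sum_iv_i\prod_{i'\ne i}(x+u_{i'})^2$ and $P_0=P(-u_1)$. Then $\deg P<2t$ and $0<|P_0|\le(2Y)^{2t}$. By the Chinese remainder theorem, the sum is a product of sums of the same shape to the moduli $p^k\,\|\,q$. It is enough to bound each of these by
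\begin{equation}\label{local}
O_t\big(p^{k-k/(6t)+v/(2t)}\big),\qquad\text{where }p^v\,\|\,P_0,
\end{equation}
since $C^{\omega(q)}\ll_{C,t}q^{1/(42t)}$.

Let $k=1$. If $v\ge1$, then \eqref{local} is trivial. If $v=0$, the phase has a simple pole at $-u_1$ modulo $p$, and Weil's bound applies.

Let $k\ge2$ and $l=[k/2]\ge k/3$. Replace $b$ by $b+p^{k-l}z$ and average over $z$ modulo $p^l$. Only those $b$ with $p^l\mid P(b)$ remain. We may assume $l>v$, since otherwise \eqref{local} is trivial. Put $g=\lceil(l-v)/(2t)\rceil$. Suppose there were $2t+1$ such $b$, pairwise incongruent modulo $p^g$. Lagrange interpolation of $P(-u_1)$ at these points would give $v\ge l-2t(g-1)>v$. Hence the remaining $b$ lie in at most $2t$ classes modulo $p^g$, and \eqref{local} follows.
\end{proof}

\chapter{Improving the mean square estimate}

Throughout this chapter \eqref{param} holds, and $W=K^2H$. The symbol $\E_j$ means that $j=h_1+h_2+h_3$, with $h_1,h_2,h_3$ independent and uniform in $\{1,\dots,H\}$. Each value of $j$ has probability at most $1/H$. Each value with $H+2\le j\le2H+1$ has probability at least $1/(2H)$.

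\section{Averages}
A \emph{$d$-fold average} on $\Z$, or on $\Z/W\Z$, is a function of the form
\[
\Psi(n)=\E_{h\in\{1,\dots,H\}^d}\prod_{i=1}^d\Phi_i(n+l_ih_i,\,h).
\]
Here the $l_i$ are integers with $0<|l_i|\le2K$, the $\Phi_i$ take values in $[-1,1]$, and $\Phi_i(n,h)$ does not depend on $h_i$. Let $\A_d(C)$ be the set of finite real linear combinations of $d$-fold averages whose coefficients have absolute sum at most $C$. We need three facts.
\begin{itemize}
\item $\A_d(C)$ is invariant under translation and is contained in $\A_{d+1}(C)$. Also $1\in\A_d(1)$.
\item The product of elements of $\A_d(C)$ and $\A_{d'}(C')$ lies in $\A_{d+d'}(CC')$.
\item If $|\phi_i|\le1$ and $0<|l_i|\le2K$, then
\begin{equation}\label{example}
n\longmapsto\E_j\,\phi_1(n+l_1j)\,\phi_2(n+l_2j)\,\phi_3(n+l_3j)
\end{equation}
is a $3$-fold average. To see this, take $\Phi_i(n,h)=\phi_i(n+l_i(j-h_i))$.
\end{itemize}

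\section{The essential lemma}
Give the set of \emph{points} $X=\{0,\dots,K-1\}\times\Z/W\Z$ its uniform probability measure. A \emph{line} is a pair $(j,b)$ with $b\in\Z/W\Z$. It passes through the $K$ points $(k,b+kj)$. The lines carry the probability measure $\E_j\E_b$. The line of slope $j$ through $x=(k,n)$ is $\ell_j(x)=(j,n-kj)$. Define
\[
Tf(j,b)=\frac1K\sum_{k=0}^{K-1}f(k,b+kj),\qquad T^*Y(x)=\E_jY(\ell_j(x)).
\]
These operators are adjoint, preserve integrals, and do not increase the $L^2$ norm $\|\cdot\|$.

\begin{lemma}\label{essential}
Let $\nu,\nu_0$ be functions on the lines with $0\le\nu\le U$ and $0\le\nu_0\le1$. Put
\[
\theta_j=\sup_\Psi\big|\E_b\big(\nu(j,b)-\nu_0(j,b)\big)\Psi(b)\big|,\qquad\theta=\E_j\theta_j,
\]
where $\Psi$ runs over the $12$-fold averages on $\Z/W\Z$. Then every $\alpha:X\to[-1,1]$ satisfies
\[
\int\nu\,(T\alpha)^2\ll\Big(\frac UK\Big)^{1/2}\big(\|T\alpha\|^2+K^{-1/2}\big)^{1/10}+K^{17}\theta .
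\]
\end{lemma}

\begin{proof}
The left side is at most $U\le K^2$, so we may assume $\theta\le K^{-15}$. If $Y\ge0$ is a function on the lines with $Y(j,\cdot)\in\A_{12}(C)$ for each $j$, then
\begin{equation}\label{pseudo}
\int\nu Y\le\int Y+C\theta .
\end{equation}
In particular $\int\nu\le2$ and $\|\nu\|^2\le2U$. Put
\[
A=T\alpha,\qquad\eta=\|A\|^2+K^{-1/2},\qquad\kappa=\eta^{-1/5}.
\]
As $|A|\le1$, we may assume $\eta\le1$. Then $1\le\kappa\le K^{1/10}$.

\medskip\noindent\textbf{Step 1 (The weight of the lines through a point).}
Let $G=T^*\nu$. We claim that
\begin{equation}\label{degree}
\|G\|^2\ll U/K .
\end{equation}
Write $\nu_j=\nu(j,\cdot)$ and $S_dF(b)=\E_{0\le l<2K}F(b+ld)$. Each $k\in[0,K)$ has at least $K$ representations $l'-l$ with $0\le l,l'<2K$. Since $\nu\ge0$, this gives
\[
\|G\|^2=\E_{j,j'}\E_k\E_b\,\nu_j(b)\,\nu_{j'}(b+k(j-j'))
\le4\,\E_{j,j'}\langle S_{j-j'}\nu_j,S_{j-j'}\nu_{j'}\rangle .
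\]
Apply $2xy\le x^2+y^2$ and use the symmetry in $j,j'$. The right side is at most
\[
4\,\E_{j,j'}\|S_{j-j'}\nu_j\|^2
=4\,\E_{l,l'}\E_j\E_b\,\nu_j(b)\,\E_{j'}\nu_j\big(b+(l-l')(j-j')\big).
\]
The terms $l=l'$ contribute $O(U/K)$. If $l\ne l'$, the innermost mean lies in $\A_3(U)$ as a function of $b$. By \eqref{pseudo}, these terms contribute at most $4(\int\nu+U\theta)\ll1$. This proves \eqref{degree}.

\medskip\noindent\textbf{Step 2 (A least-squares problem).}
For $x=(k,n)$, remove the contribution of $x$ itself from the mean over a line through $x$:
\[
T^\circ f(x,j)=Tf(\ell_j(x))-\frac{f(x)}K=\frac1K\sum_{k'\ne k}f\big(k',n+(k'-k)j\big).
\]
Define
\[
w(x)=\kappa\,\E_j\big(T^\circ\alpha(x,j)\big)^2,\qquad\rho=1+w .
\]
Then $0\le w\le\kappa$, $1\le\rho\le2\kappa$, and $\int w\le2\kappa(\|A\|^2+K^{-2})\ll\kappa\eta$. By \eqref{example}, $w(k,\cdot)\in\A_3(\kappa)$ for each $k$.

Let the real function $f$ on $X$ minimize
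\[
\|\alpha-f\|^2+\kappa K\,\|A\cdot Tf\|^2+K^{1/2}\|T(\rho f)\|^2 .
\]
The value at $f=0$ is at most $1$. Hence
\begin{equation}\label{energy}
\|f\|\le2,\qquad\|A\cdot Tf\|\le(\kappa K)^{-1/2},\qquad\|T(\rho f)\|\le K^{-1/4}.
\end{equation}
The gradient vanishes at the minimum, so
\begin{equation}\label{euler}
\alpha=f+\kappa K\,T^*(A^2\,Tf)+K^{1/2}\rho\,T^*T(\rho f).
\end{equation}

\medskip\noindent\textbf{Step 3 (Extracting an average).}
On the line $\ell_j(x)$ we have $A=T^\circ\alpha+\alpha(x)/K$. It follows that $|A^2-(T^\circ\alpha)^2|\le2|A|/K+K^{-2}$, and therefore
\[
A^2\,Tf=(T^\circ\alpha)^2\,T^\circ f+(T^\circ\alpha)^2\frac{f(x)}K+O\Big(\frac{|A\,Tf|}K+\frac{|Tf|}{K^2}\Big).
\]
Multiply by $\kappa K$ and take the mean over $j$. The second term becomes $wf$. By \eqref{energy}, the error has norm $O(\kappa K^{-1/2})$. In the last term of \eqref{euler}, replacing $T$ by $T^\circ$ removes $K^{-1/2}\rho^2f$, which has norm $O(\kappa^2K^{-1/2})$.

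We next truncate $f$ inside $T^\circ$. For $0<|l|<K$, the map $j\mapsto lj$ is injective modulo $W$ on $[1,3H]$. Thus, for every function $F$ and every point $x$,
\[
\E_j|T^\circ F(x,j)|\le\frac WH\int|F|=K^2\int|F| .
\]
Let $f^\flat=f\cdot1_{|f|\le K^5}$, so that $\int|f-f^\flat|\le4K^{-5}$. Define
\[
D=\kappa K\,\E_j\big[(T^\circ\alpha)^2\,T^\circ f^\flat\big]+K^{1/2}\rho\,\E_j\big[T^\circ(\rho f^\flat)\big].
\]
Using $f$ in place of $f^\flat$ would change $D$ by $O(1/K)$ at each point. So \eqref{euler} becomes
\begin{equation}\label{decomp}
\alpha=\rho f+D+\xi,\qquad\|\xi\|\ll\kappa^2K^{-1/2}\le\eta^{1/10}.
\end{equation}
Together with \eqref{energy}, this gives
\[
\|D\|\ll\kappa,\qquad\|TD\|\le\|A\|+\|T(\rho f)\|+\|\xi\|\ll\eta^{1/10}.
\]

All shifts $k'-k$ in $T^\circ$ are non-zero. By \eqref{example} and the product rule, $D(k,\cdot)\in\A_6(O(K^7))$ for each $k$. For fixed $j$, both $(TD)^2$ and $T(D^2)$ therefore lie in $\A_{12}(O(K^{14}))$. We apply \eqref{pseudo} to these two functions and to $Tw$, and obtain
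\begin{equation}\label{three}
\int\nu\,(TD)^2\ll\eta^{1/5},\qquad\int GD^2\ll\kappa^2,\qquad\int Gw\ll\kappa\eta .
\end{equation}

\medskip\noindent\textbf{Step 4 (Conclusion).}
By \eqref{decomp},
\[
\int\nu A^2=\int\nu A\,Tf+\int\nu A\,TD+\int\nu A\,T\xi+\int\nu A\,T(wf).
\]
We bound the four terms in absolute value.

The first is at most $\|\nu\|\,\|A\,Tf\|\le(2U/(\kappa K))^{1/2}=(2U/K)^{1/2}\eta^{1/10}$.

The second is $O(\eta^{1/10})$, by the Cauchy--Schwarz inequality and \eqref{three}.

The third is at most $\int G|\xi|\ll(U/K)^{1/2}\eta^{1/10}$, by \eqref{degree}.

The fourth is at most $\int Gw|f|$. Since $w/\rho\le\min(1,w^{1/2})$, equation \eqref{decomp} gives
\[
w|f|=\frac w\rho\,|\alpha-D-\xi|\le w^{1/2}(1+|D|)+|\xi| .
\]
We have already treated $\xi$. By \eqref{three} and $\int G\le2$,
\[
\int Gw^{1/2}(1+|D|)\le\Big(\int Gw\Big)^{1/2}\Big(\int G(2+2D^2)\Big)^{1/2}\ll\kappa^{3/2}\eta^{1/2}=\eta^{1/5}.
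\]
This proves the lemma.
\end{proof}

\section{A majorant for the classes $a\bar n$}
Let $Q\le q\le2Q$ and $(a,q)=1$. Using the Fej\'er kernel, put
\begin{equation}\label{fejer}
\nu_{q,a}(b)=\chi_0(b)\sum_{|v|<U}\Big(1-\frac{|v|}U\Big)e\Big(\frac{va\bar b}q\Big).
\end{equation}
Then $0\le\nu_{q,a}\le U$. If $1\le n\le N$ and $(n,q)=1$, then $n/q\le1/(2U)$, so
\begin{equation}\label{major}
\nu_{q,a}(a\bar n)\ge4U/\pi^2 .
\end{equation}

\begin{lemma}\label{inverses}
Let
\[
\theta(q,a,z)=\sup_\Psi\Big|\frac1W\sum_{z<b\le z+W}\big(\nu_{q,a}(b)-\chi_0(b)\big)\Psi(b)\Big|,
\]
where $\Psi$ runs over the $12$-fold averages on $\Z$. Then $\E_{0\le z<Q}\,\theta(q,a,z)\ll K^{-18}$.
\end{lemma}

\begin{proof}
Fix $v$ with $0<|v|<U$. Let $F_z(b)=\chi_0(b)e(va\bar b/q)$ for $z<b\le z+W$, and $F_z(b)=0$ otherwise. Let $\Psi$ have shifts $l=(l_1,\dots,l_{12})$. The substitution $b=n-l\cdot h$ gives
\[
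\sum_bF_z(b)\Psi(b)=\sum_n\E_h\,F_z(n-l\cdot h)\prod_{i=1}^{12}\Phi_i(n-l\cdot h+l_ih_i,\,h).
\]
Only $O(W)$ values of $n$ contribute, and the $i$-th factor of the product is independent of $h_i$. For each $n$, twelve applications of the Cauchy--Schwarz inequality remove these factors. H\"older's inequality in $n$ then gives
\[
\Big|\frac1W\sum_bF_z(b)\Psi(b)\Big|^{4096}\ll B(l,z):=\frac1W\sum_n\E_{h^0,h^1}\prod_{\epsilon\in\{0,1\}^{12}}\mathcal C^{|\epsilon|}F_z(n-u_\epsilon).
\]
Here $\mathcal C$ is complex conjugation, $u_\epsilon=\sum_il_ih_i^{\epsilon_i}$, and $B(l,z)\ge0$.

By positivity we may extend the mean over $z$ to a full period modulo $q$. Write $n=z+n'$. For given $h^0,h^1$, the support conditions restrict $n'$ to at most $W$ values, independently of $z$. The sum over $z$ is then a complete sum.

The $u_\epsilon$ are distinct except with probability $O(1/H)$, because each $l_i$ is non-zero. When they are distinct, Lemma \ref{weil} applies with $t=4096$ and $Y=24KH$. Thus, by \eqref{param},
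\[
\E_{0\le z<Q}B(l,z)\ll H^{-1}+KHQ^{-1/28672}\ll H^{-1}.
\]
There are $O(K^{12})$ choices of $l$ and $O(U)$ choices of $v$. Hence
\[
\E_z\,\theta(q,a,z)\ll U(K^{12}/H)^{1/4096}\le K^{-18}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{transfer}}
Write $q=Q+j$. Choose $a_q$ attaining the maximum in the theorem, and put $\nu_q=\nu_{q,a_q}$. By \eqref{major} and the lower bound for the probabilities of $j$, it suffices to estimate
\[
S=\E_j\frac1Q\sum_{b=1}^q\nu_q(b)A_q(b)^2 .
\]
Put $\tilde A_q(b)=K^{-1}\sum_{0\le k<K}\alpha(b+kq)$. This equals $A_q(b)$ for $1\le b\le q$.

For $0\le z<Q$, represent $\Z/W\Z$ by the integers in $(z,z+W]$. With these representatives, define
\[
\alpha^z(k,n)=\alpha(n+kQ),\qquad\nu^z(j,b)=\nu_q(b),\qquad\nu_0^z(j,b)=1_{(b,q)=1}.
\]
If $z<b\le z+W-3KH$, then all the numbers $b+kj$ stay in $(z,z+W]$. For these $b$ we have $T\alpha^z(j,b)=\tilde A_q(b)$. The remaining lines have measure $3/K$.

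Each integer $b$ belongs to at most $W$ windows. Therefore
\[
\E_z\|T\alpha^z\|^2\ll V+\frac1K+\frac WQ\ll V+\frac1K .
\]
Conversely, each $b\in[W,Q]$ lies in $(z,z+W-3KH]$ for at least $W/2$ values of $z$. There are $O(W)$ other $b$ in $[1,q]$. Therefore
\[
S\ll\E_z\int\nu^z(T\alpha^z)^2+\frac{UW}Q .
\]
An average on $\Z/W\Z$ lifts to an average on $\Z$. By Lemma \ref{inverses}, the quantity $\theta$ attached to $\nu^z,\nu_0^z$ has mean $O(K^{-18})$ over $z$. Lemma \ref{essential} and the concavity of $t^{1/10}$ now give
\[
S\ll(U/K)^{1/2}(V+K^{-1/2})^{1/10}+K^{-1}.
\]
The last term is absorbed by the first. \qed

\chapter{Proof of Theorem \ref{main}}

\section{Completing a given factor}
Put $\sigma=10^{-10}\varepsilon=1000\,\delta$. We first treat one block of moduli
\begin{equation}\label{block}
Q+H+2\le q\le Q+2H+1 .
\end{equation}
Here $Q$ is a large integer, $K$ is any integer with $\frac12Q^\sigma\le K\le2Q^\sigma$, and
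\[
H=K^{100000},\qquad U=[K^{41/40}],\qquad M=KQ,\qquad N=Q/(2U).
\]
Condition \eqref{param} holds, and
\begin{equation}\label{size}
MN\le Q^2K^{-1/40}\le q^{2-\delta}.
\end{equation}

Let $s$ be $1$ or $\lceil1/\varepsilon\rceil$. Let $\M_s$ be the set of products $p_0p_1\cdots p_s$ with
\[
K/2<p_0\le K,\qquad2^{-i}Q^{1/s}<p_i\le2^{1-i}Q^{1/s}\quad(1\le i\le s).
\]
These intervals are disjoint. So $\M_s$ consists of squarefree numbers up to $M$, and $\Gamma=|\M_s|=MQ^{-o(1)}$. Put
\[
\Delta_q(b)=\#\{m\in\M_s:m\equiv b\ (\mathrm{mod}\ q)\}-\frac{\Gamma\chi_0(b)}{\varphi(q)} .
\]

\begin{lemma}\label{variance}
For $Q\le q\le2Q$ we have $\sum_{b\bmod q}\Delta_q(b)^2\le K^{7/4}Q^{1+o(1)}$.
\end{lemma}

\begin{proof}
The number $\Gamma'$ of $m\in\M_s$ with $(m,q)>1$ is at most $2\omega(q)M/K\le Q^{1+o(1)}$. Each class contains at most $K$ elements of $\M_s$, so the non-reduced classes contribute at most $K\Gamma'$. By orthogonality, the reduced classes contribute
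\[
\frac{\Gamma'^2}{\varphi(q)}+\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}\Big|\sum_{p_0}\chi(p_0)\Big|^2\,\Big|\sum_{p_1,\dots,p_s}\chi(p_1\cdots p_s)\Big|^2 .
\]
The first square is at most $K^{7/4}Q^{o(1)}$, by \eqref{primesum}. The products $p_1\cdots p_s\le Q$ are distinct modulo $q$, so the second square has mean at most $Q$ over all $\chi$.
\end{proof}

We call $n$ \emph{completable} for $(q,a)$ if $mn\equiv a\pmod q$ for some $m\in\M_s$.

\begin{lemma}\label{complete}
For all but at most $HK^{-1/200}$ moduli $q$ in \eqref{block}, and every $a$ coprime to $q$, at most $NK^{-1/200}$ of the integers $n\le N$ coprime to $q$ fail to be completable.
\end{lemma}

\begin{proof}
To apply Theorem \ref{transfer}, we need a model for the main term that does not depend on $q$. Let $R=K^{1/3}$ and
\[
\Lambda_R(m)=\sum_{d\le R}\frac{\mu(d)}{\varphi(d)}c_d(m).
\]
For squarefree $d$ we have $|c_d(m)|=\varphi((d,m))$, so $\Lambda_R(m)\ll\tau(m)\log R$. Hence $B=1+\max_{1\le m\le M}|\Lambda_R(m)|$ is $Q^{o(1)}$. We take
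\[
\alpha(m)=\frac1B\Big(1_{\M_s}(m)-\frac\Gamma M\Lambda_R(m)\Big)\qquad(1\le m\le M).
\]

The mean of $c_d(b+kq)$ over a period in $k$ is $c_d(b)$ if $d\mid q$, and zero otherwise. Also
\[
\sum_{d\mid q}\frac{\mu(d)}{\varphi(d)}c_d(b)=\frac{q\chi_0(b)}{\varphi(q)}.
\]
Therefore
\[
\sum_{\substack{m\le M\\m\equiv b\ (\mathrm{mod}\ q)}}\Lambda_R(m)=\frac{M\chi_0(b)}{\varphi(q)}-\frac Mq\,t_q(b)+O(R^2),
\qquad t_q(b)=\sum_{\substack{d\mid q\\d>R}}\frac{\mu(d)}{\varphi(d)}c_d(b).
\]
It follows that
\begin{equation}\label{model}
B\,A_q(b)=\frac{\Delta_q(b)}K+O\big(|t_q(b)|+K^{-1/3}\big).
\end{equation}
The mean square of $t_q$ over all classes, and the value of $t_q$ on each reduced class, are both equal to
\[
\sum_{d\mid q,\ d>R}\frac{\mu(d)^2}{\varphi(d)}\le K^{-1/3}Q^{o(1)} .
\]
Lemma \ref{variance} and \eqref{model} thus give $V\le K^{-1/4}Q^{o(1)}$. We apply Theorem \ref{transfer} and use \eqref{model} again. This yields
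\[
\frac1H\sum_{q=Q+H+2}^{Q+2H+1}\max_{(a,q)=1}\frac1N\sideset{}{^*}\sum_{n\le N}\Big(\frac{\Delta_q(a\bar n)}K\Big)^2
\le K^{1/80-1/40}Q^{o(1)}=K^{-1/80}Q^{o(1)} .
\]
So the maximum is at most $K^{-1/160}$, apart from at most $HK^{-1/160}Q^{o(1)}$ moduli. If $n$ is coprime to $q$ and not completable, then $|\Delta_q(a\bar n)|=\Gamma/\varphi(q)\ge KQ^{-o(1)}$. For the remaining moduli there are therefore at most $NK^{-1/160}Q^{o(1)}$ such $n$.
\end{proof}

Call $q$ \emph{good} if it satisfies the conclusion of Lemma \ref{complete} for both values of $s$. For good $q$ and any reduced $a$, every set of $NQ^{-o(1)}$ integers $n\le N$ coprime to $q$ contains a completable one. By \eqref{size}, the resulting number $mn$ is at most $q^{2-\delta}$.

\section{Case 1: products of $r$ primes}
Take $s=1$. Let $d$ be the product of the $r-3$ smallest primes not dividing $q$. Then $d=Q^{o(1)}<K/2$. Let $n=dp$, where $N/(2d)<p\le N/d$ and $p\nmid q$. There are $NQ^{-o(1)}$ such $n$, so one is completable. Since $K<p<Q/2$, the number $p_0p_1pd$ is a product of exactly $r$ distinct primes. All of them are at most $Q<q$. This gives (a).

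\section{Case 2: smooth numbers}
Take $s=\lceil1/\varepsilon\rceil$ and $t\in\{2s,2s+1\}$. Let $n=p'_1\cdots p'_t$, where
\[
2^{-i}N^{1/t}<p'_i\le2^{1-i}N^{1/t},\qquad p'_i\nmid q .
\]
There are again $NQ^{-o(1)}$ such $n$, so one is completable. As $t\le4/\varepsilon$ and $Q^{1/2}\le N\le Q$, we have
\[
Q^{\varepsilon/8}\le N^{1/t}\le Q^{1/(2s)}.
\]
Every $p'_i$ therefore lies strictly between $K$ and $2^{-s}Q^{1/s}$. Hence $mn$ is squarefree and $q^\varepsilon$-smooth, and $\mu(mn)=(-1)^{1+s+t}$. The two values of $t$ give both signs, which is (b).

\section{Covering the interval}
Now let $Q$ and $J$ be as in Theorem \ref{main}, and fix $K=[Q^\sigma]$. Then $H\le J$. We cover the integers of $(Q,Q+J]$ by at most $2J/H$ blocks \eqref{block}, whose base points lie in $[Q/2,2Q]$. The same $K$ is admissible for each of them. At most $4JK^{-1/200}\le JQ^{-\delta}$ moduli fail to be good. This completes the proof. \qed

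\chapter{Possible improvements that were not achieved}\label{limits}

\section{Primes}
Theorem \ref{transfer} treats products $mn$ in which the longer factor exceeds the modulus by a small power. A combinatorial decomposition of the von Mangoldt function also produces other shapes, for example five factors of size about $q^{2/5}$, or four of size about $q^{1/2}$. These would require $K\approx q^{1/5}$ and $K\approx q^{1/2}$ respectively, far outside \eqref{param}.

\section{Individual moduli}
Some averaging over $q$ is necessary in Theorem \ref{transfer}. For a single prime $q$, let $\alpha$ be the indicator function of those $m\le KQ$ that lie in one of the classes $\bar n$ with $n\le N$. The mean square of $A_q$ over all classes is then $O(1/U)$, while on these classes it is $\gg1$. A version of Theorem \ref{main} without exceptions would have to use the multiplicative structure of $\M_s$ beyond Lemma \ref{variance}.

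\section{The size of $\delta$}
We chose the exponents for ease of verification, and they can be improved by more careful counting. Within this method the gain $U/K$ is always a small power of the number $H$ of moduli, so $\delta$ remains at most proportional to $\varepsilon$.

\end{document}
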